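\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{C}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}
\newtheorem{E}[Th]{Example}
\newcommand{\Co}{\mathbb C}
\newcommand{\Di}{\mathbb D}
\newcommand{\Bo}{\mathbb B}
\newcommand{\Po}{\mathcal P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hfill$\Box$\medskip}
\newcommand{\pt}[1]{\medskip\noindent{\bf #1}}
\title{On the Spectrum of Bernstein Exponents\\ of Complex Submanifolds of $\Co^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find all pairs of finite numbers that occur as the lower and upper orders of growth of the constants in Bernstein type inequalities on a Zariski dense holomorphic graph, in every dimension and codimension. The answer is given by an inequality known from Diophantine approximation. In codimension one it reduces to the bound $2$ of Coman--Poletsky and Brudnyi. We also show that every number in $[1+1/n,2]$ is the order of transcendence of an entire function on $\Co^n$, which answers a question of Brudnyi.
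\end{abstract}

\section{Formulation of the Main Results}

\pt{1.1.} When the radius of a ball is multiplied by $e$, the maximum of a polynomial of degree $k$ grows at most by the factor $e^k$. If the polynomial is first restricted to a complex submanifold of $\Co^N$, the exponent $k$ has to be replaced by a number $b_k$ depending on the submanifold. This number governs the Markov and Remez inequalities there and, for curves, the number of intersections with hypersurfaces of degree $k$. By a theorem of Sadullaev [S], linear growth of $b_k$ characterizes algebraic manifolds. We ask how $b_k$ can grow on transcendental ones.

Coman and Poletsky [CP] proved that on the graph of an entire function of one variable of finite positive order one has $b_k\le Ck^2$ for infinitely many $k$, although $b_k$ may be much larger for other $k$.

Brudnyi [B1] treated all nonpolynomial entire functions on $\Co^n$ and showed that the lower order of $b_k$ lies in $[1+1/n,2]$. He asked which numbers of this interval occur [B1, Remark 2.11]. He later noted that no example with lower order less than $2$ was known [B2, after Theorem 1.5].

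In higher codimension, upper bounds are available for special classes: exponential curves ([T], [BBL], [B2]), curves whose coordinates have well separated growth ([B1, Theorem 2.3], [B2, Theorem 1.8]), and trajectories of polynomial vector fields ([Bi], [BS]). For the related problem on orders of vanishing at a general point, see [I].

In this paper we find the form that the Coman--Poletsky--Brudnyi theorem takes for an arbitrary graph of arbitrary codimension, and we show that it is the only restriction on the two orders of $b_k$.

\pt{1.2.} We write $\Bo_r\subset\Co^n$ for the open Euclidean ball of radius $r$ centered at $0$, $\Di_r(z)\subset\Co$ for the open disk of radius $r$ centered at $z$, and $\Di_r:=\Di_r(0)$, $\Di:=\Di_1$. Also, $M_h(r):=\sup_{\Bo_r}|h|$, and $\ord h$ is the order of vanishing of $h$ at $0$.

Let $n,m\ge1$, $N:=n+m$, $0<R\le\infty$, and let $f:\Bo_R\to\Co^m$ be holomorphic. For real $k\ge1$ let $\Po_k$ be the space of polynomials on $\Co^N$ of degree $\le k$, and put $g_f(z):=g(z,f(z))$. We call $f$ {\em nondegenerate} if $g_f\not\equiv0$ for every polynomial $g\ne0$. For such $f$ and $0<r<R$ we set
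$$
b_k(r):=\max_{g\in\Po_k\setminus\{0\}}\ln\frac{M_{g_f}(r)}{M_{g_f}(r/e)},
$$
$$
\alpha_f(r):=\liminf_{k\to\infty}\frac{\ln b_k(r)}{\ln k},\qquad
\beta_f(r):=\limsup_{k\to\infty}\frac{\ln b_k(r)}{\ln k}.
$$
These quantities are nondecreasing in $r$. The limits of $\alpha_f(r)$ and $\beta_f(r)$ as $r\uparrow R$ are denoted by $\alpha_f$ and $\beta_f$. The lower and upper orders of transcendence $\underline\tau(f)$, $\overline\tau(f)$ of [CP] and [B1] are $\alpha_f(e)$, $\beta_f(e)$.

\pt{1.3.} The first two theorems describe the set of all finite pairs $(\alpha_f,\beta_f)$.

\begin{Th}\label{t1}
Let $f:\Bo_R\to\Co^m$ be nondegenerate and $\beta_f<\infty$. Then $(\alpha,\beta):=(\alpha_f,\beta_f)$ satisfies
\begin{equation}\label{spec}
1+\frac mn\le\alpha\le\beta,\qquad
\alpha-1\le1+\theta+\dots+\theta^{m-1},\quad\text{where}\ \ \theta:=\frac{\beta-1}{\alpha-1}.
\end{equation}
\end{Th}

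\begin{Th}\label{t2}
Let real numbers $\alpha,\beta$ satisfy (\ref{spec}) and let $0<r_0<R<\infty$. Then there is a nondegenerate $f:\Bo_R\to\Co^m$ with $\alpha_f(r)=\alpha$ and $\beta_f(r)=\beta$ for all $r\in[r_0,R)$. If $\alpha=\beta$, one can have $c(r)k^\alpha\le b_k(r)\le C(r)k^\alpha$ for these $r$ and all $k$, with $c(r)>0$.
\end{Th}

The third theorem concerns entire functions, the setting of [CP] and [B1].

\begin{Th}\label{t3}
For every $\tau\in[1+1/n,2]$ there are a nonpolynomial entire function $f$ on $\Co^n$ and $c>0$ such that
$$
c\,k^\tau\le b_k(r)\le C(r)\,k^\tau\ln^3k\qquad\text{for all}\ \ r>0,\ k\ge2.
$$
\end{Th}

\begin{R}{\rm
(A) For $m=1$ the second condition in (\ref{spec}) reads $\alpha\le2$. For $m=2$ it reads $\beta-1\ge(\alpha-1)(\alpha-2)$. With $\hat\omega=\alpha-1$ and $\omega=\beta-1$ it is exactly the optimal inequality between the uniform and ordinary exponents of a linear form in $m$ variables, due to Jarn\'{\i}k for $m=2$ and to Marnat and Moshchevitin [MM] in general. In spirit Theorem \ref{t1} is also close to the criteria of Gelfond and Philippon [Ph]. None of these results is used below.

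(B) Applying Theorem \ref{t1} to smaller balls, we get (\ref{spec}) for $(\alpha_f(r),\beta_f(r))$ at every $r$ where both functions are finite and left continuous. If $\beta_f<\infty$, this covers all but countably many $r$.

(C) Theorem \ref{t1} says nothing when $\beta_f=\infty$. The maps of Theorem \ref{t2} are defined on a ball, and we do not know whether every pair (\ref{spec}) is realized by an entire map.
}\end{R}

The idea of the proof of Theorem \ref{t1} is that extremal polynomials of different degrees behave like digits in a positional number system. If their rates of growth on the graph are well separated, then the products of their powers are linearly independent, and the number of such products is limited by $\dim\Po_k$. Section 2 contains corollaries, sections 3 and 4 contain the tools, and the three theorems are proved in sections 5--7.

\section{Applications and Examples}

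\pt{2.1.} Theorem \ref{t3} and [B1, Corollary 2.10] answer the question of [B1].

\begin{C}
The set of values of $\underline\tau$ on nonpolynomial entire functions on $\Co^n$ is exactly $[1+1/n,2]$.
\end{C}

The case $\theta=1$ of Theorems \ref{t1} and \ref{t2} gives all power laws.

\begin{C}\label{c2}
A real number $\tau$ is equal to $\alpha_f=\beta_f$ for some nondegenerate map $f$ of a ball of $\Co^n$ into $\Co^m$ if and only if $N/n\le\tau\le m+1$.
\end{C}

Since $1+\theta+\dots+\theta^{m-1}\le m\theta^{m-1}$, every polynomial bound improves itself along a sequence of degrees.

\begin{C}
If $f$ is nondegenerate and $\beta_f\le\beta<\infty$, then for each $r<R$ and $\varepsilon>0$ there are arbitrarily large $k$ with
$$
b_k(r)\le k^{1+m^{1/m}(\beta-1)^{1-1/m}+\varepsilon}.
$$
\end{C}

\pt{2.2.} For curves the interval of Corollary \ref{c2} is a single point. Let $n=1$ and let $Z_k(r)$ be the largest number of zeros of $g_f$ in $\Di_r$, counted with multiplicities, over $g\in\Po_k\setminus\{0\}$.

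\begin{C}
Let $f:\Di_R\to\Co^{N-1}$ be nondegenerate. If $Z_k(r)=k^{\tau+o(1)}$ for some real $\tau$ and all $r$ close to $R$, then $\tau=N$.
\end{C}
\pf Let $r<r'<R$. Jensen's formula gives $Z_k(r)\le Cb_k(r')$. By [B1, Lemma 6.1], a nonconstant $h$ takes some value in $\Di_{r'}$ at least $c\ln(M_h(r)/M_h(r/e))$ times, where $c>0$ depends only on $r'/r$. Since $\Po_k$ contains the constants, $b_k(r)\le CZ_k(r')$. Hence $\alpha_f=\beta_f=\tau$, and Corollary \ref{c2} applies.\ep

\begin{E}{\rm
For a curve in $\Co^3$ the expected growth of $b_k$ is $k^3$. No such curve has $\alpha_f=\beta_f=4$. In fact $\alpha_f\ge4$ forces $\beta_f\ge7$, and the pair $(4,7)$ occurs. On the other hand, for each $\tau\in[3/2,2]$ there is a surface in $\Co^3$ on which $b_k$ has exact order $k^\tau$.
}\end{E}

\section{Auxiliary Results}

Below $c$ and $C$ denote positive constants that may change from line to line.

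\pt{3.1.} By Hadamard's theorem $\ln M_h(r)$ is convex in $\ln r$. This gives the monotonicity of $b_k(r)$ in $r$ and, for $0\ne g\in\Po_k$,
\begin{equation}\label{had}
\ln\frac{M_{g_f}(r)}{M_{g_f}(r_1)}\le\lceil\ln(r/r_1)\rceil\,b_k(r),\qquad0<r_1<r<R.
\end{equation}
Taking powers of $g$ and using the Schwarz lemma we get
\begin{equation}\label{pow}
b_{jk}(r)\ge j\,b_k(r)\quad(j\in\mathbb N),\qquad b_k(r)\ge\ord g_f.
\end{equation}
Since $\dim\Po_k\ge ck^N$, and $\ord g_f\ge T$ amounts to at most $T^n$ linear conditions, $b_k(r)\ge ck^{N/n}$. This proves the first condition in (\ref{spec}).

\pt{3.2.} For a nonzero bounded holomorphic function $g$ in $\Di$ we put $\|g\|:=M_g(1)$ and
$$
I(g):=\ln\frac{\|g\|}{M_g(1/2)}.
$$
By the two-constants theorem, replacing $\Di_{1/2}$ here by another fixed disk relatively compact in $\Di$ changes $I(g)$ at most by a constant factor. We need the following classical estimate of Cartan type (cf.\ [B1, Theorem 3.1]).

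\begin{Lm}\label{cartan}
Let $1/2\le\kappa<1$ and $\kappa':=(1+\kappa)/2$. There is $C=C(\kappa)$ with the following property. If $I(g)\le p$, $p\ge1$, then $g$ has at most $Cp$ zeros in $\Di_{\kappa'}$, and
$$
|g(z)|\ge\delta^{Cp}\|g\|
$$
whenever $|z|\le\kappa$ and $z$ is at distance at least $\delta\in(0,1/2]$ from these zeros.
\end{Lm}
\pf Take $|z_0|\le1/2$ with $|g(z_0)|\ge e^{-p}\|g\|$. Let $g_1$ be the quotient of $g$ by the Blaschke product of $\Di$ formed with the zeros in $\Di_{\kappa'}$, so that $\|g_1\|=\|g\|$. Each Blaschke factor has modulus at most $1-c$ at $z_0$, which bounds their number. The function $\ln(\|g\|/|g_1|)$ is nonnegative and harmonic in $\Di_{\kappa'}$, and is at most $p$ at $z_0$. By Harnack's inequality it is at most $Cp$ for $|z|\le\kappa$. Finally, each Blaschke factor has modulus at least $\delta/2\ge\delta^2$ at $z$.\ep

\pt{3.3.} The polynomial in (\ref{spec}) comes from the next lemma.

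\begin{Lm}\label{real}
Let $\sigma$ be a nondecreasing function on the positive rationals with $ax\le\sigma(x)\le\theta ax$, where $a>0$, $\theta\ge1$. Suppose that for every $x>0$ and every finite family of nonoverlapping intervals $[s_i,t_i]\subset(0,x)$ with rational endpoints
\begin{equation}\label{cap}
\sum_i\min\{x-t_i,\ \sigma(t_i)-\sigma(s_i)\}\le mx.
\end{equation}
Then $a\le1+\theta+\dots+\theta^{m-1}$.
\end{Lm}
\pf For real $y>0$ let $J(y):=\sigma(y+)-\sigma(y-)$, and put
$$
O(x):=\{y\in(0,x):\ J(y)>x-y\}.
$$
Applying (\ref{cap}) to small intervals around the jumps of $\sigma$ we get
$$
\int_0^x\#O(t)\,dt=\sum_{y<x}\min\{x-y,J(y)\}\le mx.
$$
Suppose that $\#O(t)\ge m$ for all $t>0$. Then $\sigma$ has a jump at some $y$. For $t$ slightly larger than $y$ the set $O(t)$ contains $y$ and $m$ points of $O(y)$. So the integral exceeds $mx$ for $x>y$, a contradiction.

Thus we may fix $x$ with $O(x)=\{y_1<\dots<y_q\}$ and $0\le q\le m-1$. Put $y_0:=0$, $y_{q+1}:=x$. Let $K\subset(y_i,y_{i+1})$ be a closed interval with rational endpoints and let $\varepsilon>0$. Each $y\in K$ satisfies $J(y)\le x-y$. So it has a neighbourhood in which $\sigma(t)-\sigma(s)\le(1+\varepsilon)(x-t)$ for all rational $s<t$. Hence a sufficiently fine partition of $K$ contributes to (\ref{cap}) at least $(1+\varepsilon)^{-1}$ times the increment of $\sigma$ on $K$. A small interval around $y_i$, $1\le i\le q$, contributes almost $x-y_i$. In the limit,
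\begin{equation}\label{lim}
\sum_{i=1}^q(x-y_i)+\sum_{i=0}^q\bigl(\sigma(y_{i+1}-)-\sigma(y_i+)\bigr)\le mx.
\end{equation}
Set $\eta_i:=\max\{0,y_{i+1}-\theta y_i\}$ and $\eta:=\eta_0+\dots+\eta_q>0$. Then
$$
\sigma(y_{i+1}-)-\sigma(y_i+)\ge a\eta_i,\qquad y_{i+1}\le\theta^i\eta.
$$
Therefore (\ref{lim}) yields
$$
a\eta\le y_1+\dots+y_q+(m-q)y_{q+1}\le\bigl(1+\dots+\theta^{q-1}+(m-q)\theta^q\bigr)\eta.
$$
The last bracket is at most $1+\theta+\dots+\theta^{m-1}$.\ep

\section{An Independence Result}

The following theorem uses the basic idea of [CP] and [B1, Theorem 1.2]: a function that grows fast takes a whole disk of values at many points. The separation of these points in [B1] is exponentially small in the growth rate. We need it to be polynomially small, and we obtain this by a length--area argument.

\begin{Th}\label{ind}
For $0<\rho<\kappa<1$ there is $C_0=C_0(\rho,\kappa)$ with the following property. Let $h$ be holomorphic in $\Di$ and
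$$
M_h(\rho)\le e^{-A},\qquad M_h(\kappa)=1,\qquad\|h\|\le e^B,\qquad2\le A\le B.
$$
Let $W$ be a linear space of bounded holomorphic functions in $\Di$ with $I\le p$ on $W\setminus\{0\}$, where
\begin{equation}\label{gap}
1\le p\le\frac{A^2}{C_0B\ln B}.
\end{equation}
Then for each $E\in\mathbb N$ the sum $W+hW+\dots+h^{E-1}W$ is direct, and $I\le C_0EB\ln B$ on its nonzero elements.
\end{Th}
\pf The constants $c,C$ depend only on $\rho,\kappa$, and $C_0$ is chosen last. By (\ref{gap}), $A$ is large and $p\le B$.

We move a point of $\{|z|=\kappa\}$ where $|h|=1$ to the origin by an automorphism of $\Di$. By section 3.2 this changes $I$ at most by a constant factor. Now $|h(0)|=1$, and $|h|\le e^{-A}$ on a disk $D\subset\Di_{\kappa_1}$ of radius $\rho_1$, where $\rho_1>0$ and $\kappa_1\in[1/2,1)$ depend only on $\rho,\kappa$. We use Lemma \ref{cartan} with $\kappa_2:=(1+\kappa_1)/2$ in place of $\kappa$. The word ``zeros'' refers to the zeros counted in that lemma.

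{\em Step 1: a value taken many times.} The function $h$ has at most $CB$ zeros. Choose $\delta=c/B<(1-\kappa_1)/4$ so that the disks of radius $\delta$ around them have total diameter at most $\rho_1$. Let $G$ be the complement of these disks in $\Di_{\kappa_1}$. By Lemma \ref{cartan},
\begin{equation}\label{logh}
\bigl|\ln|h|\bigr|\le CB\ln B\quad\text{on}\ \ \Di_{\delta/2}(z),\quad z\in G.
\end{equation}
Hence $\ell:=h'/h$ and $\ell'$ are bounded by $B^C$ on $\Di_{\delta/4}(z)$, $z\in G$.

Since $0\notin D$, the radii $t$ for which the circle $\{|z|=t\}$ meets $D$ and lies in $G$ form a set of measure at least $\rho_1$. By the maximum principle each such circle also contains a point where $|h|\ge1$. So $\int|\ell|\,|dz|\ge A$ over it, and thus $\int|\ell|^2|dz|\ge A^2/(2\pi)$. Let $G':=\{z\in G:|\ell(z)|\ge1\}$ and let $\nu(w)$ be the number of solutions of $h=w$ in $G'$. As $A$ is large, integration with respect to area gives
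$$
cA^2\le\int_{G'}|\ell|^2=\int_{\Co}\frac{\nu(w)}{|w|^2}.
$$
By (\ref{logh}), $\nu$ vanishes outside the annulus $|\ln|w||\le CB\ln B$. So some $w_0$ in this annulus has preimages $z_1,\dots,z_\nu\in G'$ with $\nu\ge cA^2/(B\ln B)\ge cC_0p$.

{\em Step 2: separation.} Choose $\eta=B^{-C}\le\delta/4$ so that $\eta|\ell|\le1$ and $\eta|\ell'|\le1/2$ on all the disks $\Di_\eta(z_i)$. Since $|\ell(z_i)|\ge1$, the branch $\lambda_i$ of $\log(h/w_0)$ vanishing at $z_i$ satisfies
$$
|z-z_i|/2\le|\lambda_i(z)|\le1\quad\text{on}\ \ \Di_\eta(z_i).
$$
In particular $|z_i-z_j|\ge\eta$ for $i\ne j$. By Rouch\'e's theorem $\lambda_i$ takes in $\Di_{\eta/4}(z_i)$ every value of modulus less than $\eta/8$. Thus every $w$ in the disk $\Omega:=\Di_{\eta|w_0|/20}(w_0)$ has $\nu$ preimages in $\Di_{\kappa_2}$ with pairwise distances at least $\eta/2$.

{\em Step 3.} Let $g=\sum_{j<E}g_jh^j$ with $g_j\in W$. Put $g^w:=\sum_{j<E}g_jw^j\in W$, and let $w\in\Omega$. If $g^w\not\equiv0$ and $C_0$ is large, then $g^w$ has fewer than $\nu$ zeros. So one of the preimages $z$ of $w$ is at distance at least $\eta/4$ from all of them. Since $g^w(z)=g(z)$, Lemma \ref{cartan} gives
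$$
\|g^w\|\le e^{Cp\ln B}M_g(\kappa_2),\qquad w\in\Omega.
$$
If $g\equiv0$, it follows that all $g_j$ vanish, so the sum is direct. In general $w\mapsto g^w(z)$ is a polynomial of degree less than $E$, the radius of $\Omega$ is at least $e^{-CB\ln B}$, and $|w_0|\le e^B$. By the classical Bernstein inequality,
$$
|g^w(z)|\le e^{CEB\ln B}M_g(\kappa_2)\quad\text{for}\ \ |w|\le e^B,\ z\in\Di.
$$
Putting $w=h(z)$ we obtain $I(g)\le CEB\ln B$.\ep

\section{Proof of Theorem \ref{t1}}

\pt{5.1.} Fix a strictly increasing sequence $r_j\to R$. Since $\beta_f<\infty$, the diagonal process gives a sequence of numbers $T\to\infty$ along which the limits
$$
\Phi_j(x):=\lim_T\frac1T\ln b_{e^{xT}}(r_j)
$$
exist for all $j$ and all rational $x>0$. They are nondecreasing in $j$, and $\alpha_f(r_j)x\le\Phi_j(x)\le\beta x$. Put $\Phi:=\lim_j\Phi_j$ and $\sigma(x):=\Phi(x)-x$. Then
$$
(\alpha-1)x\le\sigma(x)\le(\beta-1)x,
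$$
and $\sigma$ is nondecreasing by (\ref{pow}).

\begin{Prop}\label{digits}
For all rational $0<x_0<x_1<\dots<x_s<x$,
\begin{equation}\label{dig}
\sum_{i=1}^s\min\{x-x_i,\ \sigma(x_i)-\sigma(x_{i-1})\}\le mx+x_0.
\end{equation}
\end{Prop}

This implies (\ref{cap}): take the endpoints of the intervals as $x_1,\dots,x_s$, drop the unneeded terms, let $x_0\to0$, and pass to real $x$ by continuity. Thus Theorem \ref{t1} follows from section 3.1, Lemma \ref{real} with $a=\alpha-1$, and Proposition \ref{digits}.

\pt{5.2. Proof of Proposition \ref{digits}.} Put $\varphi_i:=\Phi(x_i)$,
$$
\mu_i:=\min\{x-x_i,\ \varphi_{i+1}-\varphi_i\}\quad(0\le i<s),\qquad\mu_s:=x-x_s.
$$
The sum $\mu_0+\dots+\mu_s$ equals $x-x_0$ plus the left side of (\ref{dig}). So we must show that it is at most $(m+1)x$. The intervals $[\varphi_i,\varphi_i+\mu_i]\subset(0,\infty)$ do not overlap, so their parts in $[0,x]$ have total length at most $x$. From now on we keep only the indices $i$ with $\varphi_i+\mu_i>x$; they form a final segment of $\{0,\dots,s\}$. For these we write
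$$
[\varphi_i,\varphi_i+\mu_i]\cap[x,\infty)=[y_i,y_i+\mu_i'].
$$
It suffices to prove that $\sum\mu_i'\le mx$.

Let $0<\varepsilon<\min\mu_i'/6$. Choose $j$ with $\Phi_j(x_i)>\varphi_i-\varepsilon$ for all $i$, and put $r:=r_j$, $r':=r_{j+1}$, $k:=e^{xT}$. Let $Q_i\in\Po_{e^{x_iT}}$ be extremal for $b_{e^{x_iT}}(r)$, with $M_{(Q_i)_f}(r)=1$. Set
$$
H_i:=Q_i^{\lceil e^{T(y_i-\varphi_i+4\varepsilon)}\rceil},\qquad E_i:=\lfloor e^{T(\mu_i'-6\varepsilon)}\rfloor.
$$
For large $T$ we have $\deg H_i^{E_i}\le2e^{T(x_i+\mu_i-2\varepsilon)}\le k$. Also $M_{(H_i)_f}(r)=1$ and, by (\ref{had}),
\begin{equation}\label{two}
\ln M_{(H_i)_f}(r/e)\le-e^{T(y_i+3\varepsilon)},\qquad\ln M_{(H_i)_f}(r')\le2e^{T(y_i+5\varepsilon)}.
\end{equation}

We claim that for large $T$ the polynomials
\begin{equation}\label{prod}
z^\gamma\prod_iH_i^{\nu_i},\qquad\gamma\in\mathbb Z_+^n,\quad|\gamma|\le k,\quad0\le\nu_i<E_i,
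\end{equation}
are linearly independent. They belong to $\Po_{(s+2)k}$, so the claim gives $k^n\prod E_i\le Ck^N$. Letting $T\to\infty$ and then $\varepsilon\to0$, we get $\sum\mu_i'\le mx$, as required.

\pt{5.3.} To prove the claim, suppose that $\sum_\nu c_\nu(z)\prod_i(H_i)_f^{\nu_i}\equiv0$, where the $c_\nu$ are polynomials of degree $\le k$ and some $c_{\nu^*}\ne0$. We restrict this relation to an analytic disk on which all the $(H_i)_f$ grow.

Choose points $z^{(i)}$ of norm $r$ with $|(H_i)_f(z^{(i)})|=1$. Let $\omega_0,\dots,\omega_s$ be the roots of unity of order $L:=s+1$, and put
$$
F(\zeta):=\frac{1+\zeta+\dots+\zeta^{L-1}}L,\qquad
\phi(\zeta):=\sum_i\bar\omega_i\zeta\,F(\bar\omega_i\zeta)^2\,z^{(i)}.
$$
Then $\phi(0)=0$ and $\phi(\omega_i)=z^{(i)}$. For $|\zeta|=1$ we have $\sum_{i=0}^s|F(\bar\omega_i\zeta)|^2=1$. Hence the norm of $\phi(\zeta)$ is at most $r|\zeta|$ for $|\zeta|\le1$, and at most $r|\zeta|^{2L}$ for $|\zeta|\ge1$.

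Fix $\lambda>1$, independent of $T$, with $r\lambda^{2L}<r'$. Let $\psi(\zeta):=\phi(\lambda\zeta)+v$, where the vector $v$ is very small and $c_{\nu^*}(v)\ne0$. Let $h_i$ be the multiple of $(H_i)_f\circ\psi$ normalized by $M_{h_i}(1/\lambda)=1$. By (\ref{two}) and continuity in $v$, the function $h_i$ satisfies the conditions of Theorem \ref{ind} with
$$
\rho=\frac1{e\lambda},\qquad\kappa=\frac1\lambda,\qquad A_i=\tfrac12e^{T(y_i+3\varepsilon)},\qquad B_i=4e^{T(y_i+5\varepsilon)}.
$$
For large $T$ condition (\ref{gap}) holds with $p=2Le^{Ty_i}$, because $A_i^2/B_i=e^{T(y_i+\varepsilon)}/16$.

We start with the space $W$ of polynomials in $\zeta$ of degree $\le2Lk$. It contains all $c_\nu\circ\psi$, and on it $I\le2Le^{Tx}\le2Le^{Ty_i}$. We apply Theorem \ref{ind} to the $h_i$ in increasing order of $i$, each time replacing $W$ by $W\oplus h_iW\oplus\dots\oplus h_i^{E_i-1}W$. On the new space, for large $T$,
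$$
I\le C_0E_iB_i\ln B_i\le e^{T(y_i+\mu_i')}.
$$
Since $y_i+\mu_i'\le y_{i+1}$ for $i<s$, the next step is legitimate. All the sums are direct, so $c_\nu\circ\psi\equiv0$ for every $\nu$. This contradicts $c_{\nu^*}(\psi(0))\ne0$, and the polynomials (\ref{prod}) are independent.\ep

\section{Proof of Theorem \ref{t2}}

We define $f$ by an infinite system of equations, each of which is a small perturbation of a binomial one. The construction is modelled on the approximate roots of Abhyankar and Moh [AM], and the norm used below is of the kind familiar from Hironaka's division theorem.

\pt{6.1.} The data are integers $0=x_1=\dots=x_m<x_{m+1}<x_{m+2}<\cdots$ and labels $\nu(j)\in\{1,\dots,n\}$, $j\ge1$. For $1-n\le j\le0$ we put $x_j:=0$, $\nu(j):=j+n$ and $a_j:=1$. Let $d_j:=2^{x_j}$. For $j\ge1$ let $p(j)$ be the largest $i<j$ with $\nu(i)=\nu(j)$. The map $p$ is injective. Set
$$
q_j:=d_{j+m}/d_{p(j)}\ge2,\qquad a_j:=q_ja_{p(j)},
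$$
$$
\ell_\nu(j):=\sum_{1\le i\le j,\ \nu(i)=\nu}(x_{i+m}-x_i),\qquad\sigma_j:=\max_\nu\ell_\nu(j).
$$
By induction $a_j/d_j=2^{\ell_{\nu(j)}(j)}$, so that $2^{\sigma_j}=\max_{i\le j}a_i/d_i$.

\begin{Prop}\label{tower}
For any such data and any $\Lambda>2\sqrt n$ there is a nondegenerate $f:\Bo_\Lambda\to\Co^m$ such that, for $2\sqrt n\le r<\Lambda$,
$$
c(r)\,k\,2^{\sigma_j}\le b_k(r)\le C(r)\,k\,2^{\sigma_j}\quad\text{whenever}\ \ d_j\le k<d_{j+1}.
$$
\end{Prop}
\pf {\em Step 1: the equations.} Put $t_j:=2^{1-a_j}$ and $T_j:=\frac12(2\Lambda)^{a_j}\ge t_j$. Since $q_j\ge2$,
$$
t_{p(j)}^{q_j}\ge2t_j,\qquad T_{p(j)}^{q_j}\le T_j/2.
$$
Choose successively numbers $L_j\ge T_j$ with $L_j\ge4q_jT_{p(j)}^{q_j-1}L_{p(j)}$ for $j\ge1$. Then choose $\varepsilon_j>0$ with $\varepsilon_jL_{j+m}\le4^{-a_j-1}$. Consider the system
\begin{equation}\label{sys}
u_j=u_{p(j)}^{q_j}+\varepsilon_ju_{j+m},\qquad j\ge1,
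\end{equation}
in a commutative unital Banach algebra, where $u_{1-n},\dots,u_0$ are given elements of norm $\le\Lambda$. The right side maps the set of sequences with $\|u_j\|\le T_j$ into itself. It is a contraction with constant $1/2$ for the complete metric $\sup_j\|u_j-u_j'\|/L_j$. So (\ref{sys}) has exactly one solution in this set.

Let $\mathcal W_\rho$ be the algebra of power series in $z\in\Co^n$ with the norm $\sum|c_\gamma|\rho^{|\gamma|}$. We solve (\ref{sys}) in $\mathcal W_\Lambda$ with $(u_{1-n},\dots,u_0)=z$, and set $f:=(u_1,\dots,u_m)$.

{\em Step 2: a basis of $\Po_k$.} Let $U_{1-n},\dots,U_m$ be the coordinates of $\Co^N$ and
$$
U_{j+m}:=(U_j-U_{p(j)}^{q_j})/\varepsilon_j,\qquad j\ge1.
$$
Then $(U_j)_f=u_j$. As $d_j<d_{j+m}=q_jd_{p(j)}$, induction shows that $\deg U_j=d_j$ and that the leading form of $U_{j+m}$ is proportional to the $q_j$-th power of that of $U_{p(j)}$. The arrows $p(j)\to j+m$ split the set of indices into $N$ chains, which start at $1-n,\dots,m$. Along each chain the leading forms are powers of one coordinate.

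Call a finite product $U^\gamma=\prod U_j^{\gamma_j}$ {\em reduced} if $\gamma_{p(j)}<q_j$ for all $j\ge1$. By uniqueness of mixed radix expansions, the leading forms of the reduced products run, up to scalars, exactly once through all monomials. Hence the reduced products with $\sum\gamma_jd_j\le k$ form a basis of $\Po_k$.

{\em Step 3: the upper bound.} For a polynomial $g=\sum c_\gamma U^\gamma$ written in this basis put $\|g\|_*:=\sum|c_\gamma|t^\gamma$, where $t^\gamma=\prod t_j^{\gamma_j}$. Then $\|U^\gamma\|_*\le t^\gamma$ for every $\gamma$, reduced or not. This follows by induction on $\sum\gamma_j$: replace $U_{p(j)}^{q_j}$ by $U_j-\varepsilon_jU_{j+m}$ and use
$$
t_j+\varepsilon_jt_{j+m}\le2t_j\le t_{p(j)}^{q_j}.
$$
So the norm is submultiplicative, and the completion is a Banach algebra $\mathcal B$.

Since $\|z_i\|_*=1$, substitution of the elements $z_i\in\mathcal B$ defines a homomorphism $\mathcal W_1\to\mathcal B$ of norm $1$. It takes $(u_j)$ to a solution of (\ref{sys}) in $\mathcal B$ with norms $\le T_j$. The sequence $(U_j)$ is another such solution, so the two coincide. Thus $g_f$ is mapped to $g$, and by the Cauchy estimates
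$$
\|g\|_*\le\|g_f\|_{\mathcal W_1}\le2^nM_{g_f}(2\sqrt n).
$$
In particular $f$ is nondegenerate. Let $g\in\Po_k$ and $d_j\le k<d_{j+1}$. The products $U^\gamma$ occurring in $g$ satisfy $\sum\gamma_ia_i\le k2^{\sigma_j}$. Since $T_i/t_i\le(4\Lambda)^{a_i}$,
$$
M_{g_f}(\Lambda)\le(4\Lambda)^{k2^{\sigma_j}}\|g\|_*\le2^n(4\Lambda)^{k2^{\sigma_j}}M_{g_f}(2\sqrt n).
$$
The upper bound for $b_k(r)$ now follows from Hadamard's convexity.

{\em Step 4: the lower bound.} We have $|\varepsilon_ju_{j+m}|\le4^{-a_j-1}$ on $\Bo_\Lambda$. So induction in (\ref{sys}) gives
$$
|u_j(1,\dots,1)|\ge t_j,\qquad M_{u_j}(1/8)\le\tfrac12\,4^{-a_j}.
$$
Hence $M_{u_j}(r)\ge2^{a_j}M_{u_j}(1/8)$, and $b_{d_j}(r)\ge c(r)a_j$ by (\ref{had}). By (\ref{pow}), $b_k(r)\ge\frac12c(r)\,k\,a_i/d_i$ whenever $d_i\le k$.\ep

\pt{6.2.} We take $\Lambda:=2\sqrt n\,R/r_0$ and replace $f(z)$ by $f(\Lambda z/R)$. Put $a:=\alpha-1$. By Proposition \ref{tower} it remains to choose the data so that
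\begin{equation}\label{goal}
\liminf_j\frac{\sigma_j}{x_{j+1}}=a,\qquad\limsup_j\frac{\sigma_j}{x_j}=\theta a,
\end{equation}
and so that $x_{j+1}=x_j+1$ and $\sigma_j=ax_j+O(1)$ for $j\ge m$ if $\theta=1$. Note that
$$
S_j:=\sum_\nu\ell_\nu(j)=x_{j+1}+\dots+x_{j+m}.
$$

(1) Let $a\ge m$. We take all labels $\nu(j)$, $j\ge1$, equal to $1$, so that $\sigma_j=S_j$. By (\ref{spec}) there is $\theta_*\in[1,\theta]$ with $a=1+\theta_*+\dots+\theta_*^{m-1}$. For $j\ge m$ put $x_{j+1}:=\lfloor\theta_jx_j\rfloor+1$, where $\theta_j=\theta$ if $m\mid j$ and $\theta_j=\theta_*$ otherwise. Up to $o(1)$,
$$
\frac{S_j}{x_{j+1}}=1+\theta_{j+1}+\dots+\theta_{j+1}\cdots\theta_{j+m-1}\ge a,
$$
$$
\frac{S_j}{x_j}=\theta_j+\dots+\theta_j\cdots\theta_{j+m-1}\le\theta a,
$$
with equality in both lines when $m\mid j$. This gives (\ref{goal}). If $\theta=1$, then $a=m$ and $S_j=mx_j+O(1)$.

(2) Let $m/n\le a<m$, so that $n\ge2$. Put $\lambda:=(\theta-1)a/m$. For a sparse infinite set $\mathcal J$, specified below, and $j\ge m$ let
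$$
x_{j+1}:=x_j+1+\lfloor\lambda x_j\rfloor\ \ (j\in\mathcal J),\qquad x_{j+1}:=x_j+1\ \ (j\notin\mathcal J).
$$
For $j\in\mathcal J$ we call $\{j-m+1,\dots,j\}$ a {\em block}. Outside the blocks $x_{i+m}-x_i\le m$. Let $D_i:=\ell_1(i)-\frac amS_i$, $D_0:=0$. We set $\nu(i):=1$ if $i$ is in a block or $D_{i-1}\le0$. Otherwise $\nu(i)$ is a label $\nu\ge2$ with the smallest $\ell_\nu(i-1)$.

Then $D_i\ge-m$ for all $i$, and $\ell_2(i),\dots,\ell_n(i)$ differ from one another by at most $m$. Since $a/m\ge1/n$, each of them is at most $\frac amS_i+2m$. So $\sigma_i=\ell_1(i)+O(1)$.

After a block, $\ell_1$ stays constant and $D_i$ decreases until it becomes nonpositive. From then until the next block $|D_i|\le m$, and so $\ell_1(i)=ax_i+O(1)$. We choose the elements of $\mathcal J$ one after another, so far apart that this regime is reached before each block.

We always have $\ell_1(i)\ge\frac amS_i-m\ge ax_{i+1}-m$, with equality up to $O(1)$ just before each block. On the block ending at $j$ we have $x_i=x_j+O(1)$ and
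$$
\ell_1(i)\le\ell_1(j)=ax_j+m\lambda x_j+O(1)=\theta ax_j+O(1).
$$
This proves (\ref{goal}). If $\theta=1$, then $\lambda=0$ and $\sigma_i=ax_i+O(1)$.\ep

\section{Proof of Theorem \ref{t3}}

Here $m=1$. We take a random power series with a thin support. The shape of the support forces the lower bound, and a determinant gives the upper bound. Determinants of this kind were used for random series by Comte and Yomdin [CY].

\pt{7.1.} Write $1/(\tau-1)=l+\gamma$ with an integer $l$, $1\le l\le n$, and $0\le\gamma<1$. Put $x:=(z_1,\dots,z_l)$. If $\gamma>0$, then $l<n$ and we put $y:=z_{l+1}$. If $\gamma=0$, the variable $y$ is omitted everywhere. Let $S$ be the set of exponents of the monomials $x^\mu y^j$ with $|\mu|\ge1$ and $j\le|\mu|^\gamma$. We consider the functions
$$
f(z)=\sum_{a\in S}c_az^a.
$$
For an integer $k\ge1$ put $s:=k^{\tau-1}$, so that $s^{l+\gamma}=k$.

Let $g\in\Po_k$ depend only on $x$, $y$ and the last coordinate $w$, and let $T\le ks$. By concavity of $t^\gamma$, the terms of $g_f$ of degree less than $T$ in $x$ have degree at most $k+ks^\gamma$ in $y$. So their vanishing imposes at most $3T^lks^\gamma$ conditions on at least $ck^{l+2}$ unknowns. (If $\gamma=0$, there are at most $T^l$ conditions and at least $ck^{l+1}$ unknowns.) Hence some $g\ne0$ has $\ord g_f\ge cks=ck^\tau$. By (\ref{pow}), the lower bound of the theorem holds for every nondegenerate entire $f$ of this form.

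\pt{7.2.} The next lemma shows that this count is sharp.

\begin{Lm}\label{special}
For each $k$ there is a polynomial $f^*$ supported in $S$ such that $\ord g_{f^*}\le C_1k^\tau$ for all nonzero $g\in\Po_k$, where $C_1$ depends only on $n$ and $\tau$.
\end{Lm}
\pf Put $q:=\lfloor s\rfloor+1$, $\delta:=\lceil s^\gamma\rceil$ and, if $\gamma>0$, $p:=\lceil\delta^{1/\gamma}\rceil\le Cs$. Let
$$
f^*:=x_l^py^\delta+x_1^{\delta q}+x_2^{\delta q^2}+\dots+x_l^{\delta q^l},
$$
where the first term is omitted if $\gamma=0$. Since $\deg f^*\ge\delta q^l>k$, the polynomial $w-f^*$ does not divide $g$. So $g_{f^*}\not\equiv0$. Passing to a nonzero coefficient of $g$ with respect to the variables other than $x,y,w$ costs at most $k$ in the order. So we may assume that $g$ depends only on $x,y,w$.

We eliminate the variables one at a time by the following step. Let $G(x',\xi,w)$ be a polynomial with $\deg_\xi G\le k$ and $\deg_wG\le J$. Let $h(x')$ be a polynomial, $M(x')$ a monomial and $d\in\mathbb N$, and suppose that
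$$
F:=G(x',\xi,h+M\xi^d)\not\equiv0.
$$
Write $G=\sum_{b=0}^{d-1}\xi^bG_b(x',\xi^d,w)$. The summands contribute disjoint sets of monomials to $F$. Fix $b$ with $F_b:=G_b(x',v,h+Mv)\not\equiv0$. With $J':=\lfloor k/d\rfloor$ and a new variable $w'$, expand
$$
M^{J'}G_b\Bigl(x',\frac{w-w'}M,w\Bigr)=\sum_{i\le J+J'}G^{(i)}(x',w')\,w^i.
$$
The $G^{(i)}$ are polynomials with $\deg_{w'}G^{(i)}\le J'$. Their degrees in the variables $x'$ exceed those of $G$ at most by those of $M^{J'}$. Substitute $w'=h$ and $w=h+Mv$, and take the largest $i$ with $G^{(i)}(x',h)\not\equiv0$. The coefficient of $v^i$ in $M^{J'}F_b$ is then $M^iG^{(i)}(x',h)$. Hence
\begin{equation}\label{step}
\ord F\le d+(J+J')(d+\deg M)+\ord G^{(i)}(x',h).
\end{equation}

If $\gamma>0$, we apply this first to $\xi=y$, with $d=\delta$, $M=x_l^p$ and $J=k$. Then we apply it to $\xi=x_\nu$, $\nu=1,\dots,l-1$, with $d=\delta q^\nu$, $M=1$ and $J\le k/(\delta q^{\nu-1})$. At each step the first two terms in (\ref{step}) are at most $Cks$. We are left with a nonzero polynomial $G(x_l,x_l^{\delta q^l})$, where $\deg_{x_l}G\le Cks$ and $\deg_wG\le k/(\delta q^{l-1})$. Its degree, and hence its order, is at most $Cks$.\ep

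\pt{7.3.} Put $D_k:=\dim\Po_k$ and $W_k:=C_1k^\tau$. Consider the matrix, in the monomial bases, of the map sending $g\in\Po_k$ to the Taylor polynomial of $g_f$ of degree $\le W_k$. By Lemma \ref{special}, one of its $D_k\times D_k$ minors $\Delta_k$ is a nonzero polynomial in the variables $c_a$. It has integer coefficients and involves only $|a|\le W_k$. Each of its monomials $\prod c_a^{i_a}$ satisfies $\sum i_a|a|\le D_kW_k$.

Now let $c_a:=|a|^{-|a|}e^{i\vartheta_a}$, where the $\vartheta_a$ are independent and uniformly distributed in $[0,2\pi]$. Then $f$ is entire and nonpolynomial, and $M_f(r)$ is bounded independently of the $\vartheta_a$. Let $|g|$ denote the Euclidean norm of the vector of coefficients of $g$. For $g\in\Po_k$,
\begin{equation}\label{up}
M_{g_f}(r)\le C(r)^k|g|.
\end{equation}
By Parseval's identity on the unit torus, our matrix has norm at most $e^{Ck}$. So $|\Delta_k|\le e^{CkD_k}$.

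By Jensen's formula applied in each variable in turn, the expectation of $\ln|\Delta_k|$ is at least the logarithm of the modulus of the lexicographically leading term of $\Delta_k$. This is at least $-D_kW_k\ln W_k$. Markov's inequality for the nonnegative variable $CkD_k-\ln|\Delta_k|$ shows that
\begin{equation}\label{det}
\ln|\Delta_k|\ge-D_kW_k\ln^3k
\end{equation}
fails with probability at most $C/\ln^2k$. By the Borel--Cantelli lemma we can fix $f$ for which (\ref{det}) holds for all large powers of $2$.

\pt{7.4.} Let $k$ be large, $g\in\Po_k$, $|g|=1$ and $\varepsilon:=M_{g_f}(\sqrt n)$. Take a power of two $K\in[2k,4k)$. For $g'\in\Po_k$ the Gelfond--Mahler inequality gives $|gg'|\ge e^{-Ck}|g'|$. Together with (\ref{up}) this shows that the matrix of the minor $\Delta_K$ has norm at most $\varepsilon e^{Ck}$ on the subspace $g\Po_k\subset\Po_K$. This subspace has dimension $D_k\ge cD_K$. Therefore
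$$
|\Delta_K|\le\varepsilon^{D_k}e^{CkD_K}.
$$
By (\ref{det}), $\ln\varepsilon\ge-Ck^\tau\ln^3k$. In particular $f$ is nondegenerate. With (\ref{up}) we obtain $b_k(r)\le C(r)k^\tau\ln^3k$ for $r\ge e\sqrt n$, and for smaller $r$ by monotonicity. The finitely many small $k$ are absorbed in the constants. Together with section 7.1 this proves the theorem.\ep

\end{document}
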